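\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\Large Maximal and intermediate subalgebras of C*-algebras associated with ordered groups and flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} Let $A_+$ be the algebra of analytic elements of a C*-algebra $A$ graded by an arbitrary left-ordered group. We characterize the maximality of $A_+$ by a spectral condition, and also by the simplicity of the ideal $\cK$ generated by the Hankel operators. When the order is amenable or Conradian, and for a class of flows containing the almost periodic ones, we determine all closed subalgebras between $A_+$ and $A$. They correspond bijectively to the ideals of $\cK$, and each of them satisfies an exact distance formula of Nehari type.

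\section{Introduction}

Wermer's theorem \cite{We} says that no closed algebra lies strictly between the disk algebra and $C(\mathbf{T})$. Peligrad and Zsid\'{o} \cite{PZ} determined the periodic C*-dynamical systems $(A,\mathbf{T},\alpha)$ for which the same is true of $A^{\alpha}([0,\infty))\subset A$. Their condition is that the non zero ideals $\overline{A_nA_{-n}}$, $n>0$, of the fixed point algebra coincide and are simple. For one-parameter systems, sufficient conditions are due to Forelli \cite{Fo2} and Kishimoto \cite{Ki}, and Peligrad \cite{Pe} has given a necessary and sufficient spectral condition.

A periodic flow is the same thing as a grading by $\mathbf{Z}$. We go beyond these results in two directions. We replace $\mathbf{Z}$ by a left-ordered group $\Gamma$, which need not be abelian or amenable. We also describe the whole lattice of closed algebras between the analytic algebra $A_+$ and $A$, maximality being the case in which this lattice has two elements. Both results are expressed through the Riesz projection $Q$, the Hankel operators $H_a=(1-Q)aQ$, and the ideal $\cK$ which they generate in $C^*(1,A,Q)$.

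Section 2 contains the definitions. In Section 3 we prove a rigidity property of the invariant subspaces of $A_+$ under similarities. In Section 4 we deduce our first main result, Theorem \ref{lattice}: the map
\[
\cI\longmapsto B(\cI)=\{a\in A\mid H_a\in\cI\}
\]
is a bijection from the ideals of $\cK$ onto the closed subalgebras containing $A_+$, and $\dist(a,B(\cI))=\Vert H_a+\cI\Vert$. The theorem applies to every left order on an amenable group, to every bi-invariant order on any group, and to every flow for which no non zero invariant functional annihilates $A_+$. Corollary \ref{periodic} makes it explicit for periodic flows. Section 5 contains our second main result, Theorem \ref{max}: for an arbitrary left order, the maximality of $A_+$, the simplicity of $\cK$ and a spectral condition (S) are equivalent. In Example \ref{affine} we obtain from it a maximal subalgebra which is not the analytic algebra of any flow, and so lies outside the scope of \cite{PZ}, \cite{Ki} and \cite{Pe}.

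Maximality for archimedean ordered groups was proved by Hoffman and Singer \cite{HS} and, for crossed products of simple unital C*-algebras, by Peligrad and Rubinstein \cite{PR}. In von Neumann algebras, the w*-closed algebras containing the analytic algebra of a flow were described by Solel \cite{So1}, \cite{So2}. Our distance formula is modelled on those of Nehari \cite{Ne} and Arveson \cite{Ar3}. For commutative $A$, the corner $Q\cK Q$ is the semicommutator ideal of a Toeplitz algebra. Such ideals were studied for ordered abelian groups by Douglas \cite{Do}, Murphy \cite{Mu} and Adji and Raeburn \cite{AR}, and for flows in \cite{CMX}, \cite{MX}. In particular, \cite{Do} and \cite{Mu} show that for $A=C^*(\Gamma)$, $\Gamma$ abelian, simplicity means that the order is archimedean. We know of no earlier version of the above bijection, even for general periodic flows.

Two limitations should be mentioned. The hypothesis on flows in Theorem \ref{lattice} cannot be omitted (Example \ref{three}), whereas the maximality criterion of \cite{Pe} needs no such hypothesis and also covers W*- and multiplier systems. We leave open whether Theorem \ref{lattice} holds for all left orders.

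\section{Notations and preliminary results: Gradings, flows and Hankel operators}

Subalgebras and ideals are norm-closed, and ideals are two sided. We write $[Y]$ for the closed linear span of $Y$, $p^\perp=1-p$, and $\widetilde{A}=A\oplus\mathbf{C}1$. Representations of $A$ may be degenerate and are extended unitally to $\widetilde{A}$. No separability is assumed.

\medskip

\textbf{Gradings.} Let $\Gamma$ be a discrete group with a total order invariant under left multiplication. A \emph{grading} of a C*-algebra $A$ is a family of closed subspaces $A_g$, $g\in\Gamma$, with dense span, such that $A_gA_k\subset A_{gk}$, $A_g^*=A_{g^{-1}}$, and there is a faithful conditional expectation $E_e:A\to A_e$ vanishing on $A_g$ for $g\neq e$. Thus $A$ is the reduced C*-algebra of a Fell bundle \cite{Ex}. Reduced crossed products are examples, and so are actions of a compact abelian group with dual $\Gamma$.

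The completion of $A$ for the inner product $E_e(a^*b)$ is the Hilbert $A_e$-module $\ell^2(A)=\bigoplus_gA_g$, on which $A$ acts faithfully by left multiplication. Let $E_g(a)$ be the component of $a$ in $A_g$. For $Y\subset\Gamma$, let $\chi_Y$ be the projection onto $\bigoplus_{g\in Y}A_g$. Put
\[
A_+=\{a\mid E_g(a)=0\text{ for all }g<e\},\qquad Q=\chi_{\{g\geq e\}},\qquad J_g=[A_gA_g^*].
\]
Each $J_g$ is an ideal of $A_e$ and $A_g^*=[A_g^*J_g]$. An approximate identity of $A_e$ is one for $A$. A nondegenerate representation $\sigma$ of $A_e$ on $L$ \emph{induces} a representation of the adjointable operators on $\ell^2(A)$, acting on $\ell^2(A)\otimes_\sigma L$.

\medskip

\textbf{Orders.} An \emph{initial segment} is a set $\omega\subset\Gamma$ such that $k\leq g\in\omega$ implies $k\in\omega$. The initial segments form a compact subset $\Omega$ of $\{0,1\}^\Gamma$, on which $\Gamma$ acts by left translation. Put $\Omega_0=\Omega\setminus\{\emptyset,\Gamma\}$ and $(s\cdot f)(\omega)=f(s^{-1}\omega)$. We call the order \emph{amenable} if the action on $\Omega_0$ is amenable in the following sense. Given a compact $Z\subset\Omega_0$, a finite $S\subset\Gamma$ and $\varepsilon>0$, there are non negative $m_g\in C(\Omega)$, all but finitely many zero, with
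\begin{equation}
\sum_gm_g=1,\qquad\sum_g|m_{sg}-s\cdot m_g|<\varepsilon\ \text{ on }Z\quad(s\in S).\label{mean}
\end{equation}
Every left order on an amenable group is amenable: take the $m_g$ to be the constants given by the uniform distribution on a F{\o}lner set.

The order-convex subgroups of $\Gamma$ form a chain. The order is \emph{Conradian} if, whenever $C_1\subsetneq C_0$ are convex subgroups with none in between, there is a non decreasing homomorphism $C_0\to\mathbf{R}$ with kernel $C_1$. All bi-invariant orders are Conradian, and every locally indicable group has a Conradian order \cite{Con}, \cite{DNR}.

\medskip

\textbf{Flows.} For a C*-dynamical system $(A,\mathbf{R},\alpha)$, let $A_+$ be the Arveson spectral subspace $A^\alpha([0,\infty))$. It consists of the $a$ for which $t\mapsto\alpha_t(a)$ has a bounded analytic extension to the upper half plane. Represent $A$ faithfully on a Hilbert space $L$, let it act on $L^2(\mathbf{R},L)$ by $(a\xi)(t)=\alpha_t(a)\xi(t)$, and let $Q$ be the projection onto the Hardy space $H^2(\mathbf{R},L)$. We will use the condition

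\medskip

(E) The only $\alpha$-invariant $\varphi\in A^*$ that vanishes on $A_+$ is $0$.

\medskip

\noindent Since $A^\alpha\subset A_+$, it holds if the averages $\frac1T\int_0^T\alpha_t(a)dt$ converge in norm for all $a$, hence for periodic and almost periodic flows. By the Jordan decomposition it also holds if there is no invariant state, or if $A$ is unital and there is exactly one.

\medskip

\textbf{Hankel operators.} In both settings we assume $A_+\neq A$. Put $H_a=Q^\perp aQ$, so that $A_+=\{a\mid H_a=0\}$. For gradings this follows from $E_{gk}(av)=E_g(a)v$, $v\in A_k$. For flows it is the usual description of the multipliers of $H^2$. Let $\cK$ be the ideal of $\cE=C^*(1,A,Q)$ generated by all the $H_a$. Since
\begin{equation}
H_{ab}=H_abQ+Q^\perp aH_b,\label{product}
\end{equation}
every ideal $\cI$ of $\cK$ defines a subalgebra $B(\cI)=\{a\mid H_a\in\cI\}$ containing $A_+$.

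A \emph{pair} $(\pi,K)$ consists of a representation of $A$ on a Hilbert space $\cH$ and a closed subspace $K\subset\cH$. The projection onto $K$ will be denoted by $P$. The pair is \emph{invariant} if $\pi(A_+)K\subset K$, and \emph{irreducible} if only scalars commute with both $\pi(A)$ and $P$. Let $\cU=\widetilde{A}*_{\mathbf{C}}\mathbf{C}^2$ be the universal unital C*-algebra generated by $A$ and a projection $q$. Pairs are the same as unital representations $x\mapsto x(\pi,K)$ of $\cU$. Let $\cJ$ be the ideal of $\cU$ generated by the elements $\fh_a=q^\perp aq$. The natural surjection $\cU\to\cE$ maps $\cJ$ onto $\cK$.

The next two lemmas attach a nest to an invariant pair. The construction comes from Forelli \cite{Fo1} and Arveson \cite{Ar2}; see also \cite[Section 5]{Zs}.

\begin{lemma}\label{nest}
Let $A$ be graded and $(\pi,K)$ invariant. Let $K_g$ be the closed span of the spaces $\pi(A_k)K$, $k\geq g$, together with $K$ if $g\leq e$. The projections $P_g$ onto $K_g$ decrease with $g$, $P_e=P$, and
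\begin{equation}
\pi(a)P_g=P_{sg}\pi(a)\qquad(a\in A_s).\label{cov}
\end{equation}
If $T\in\pi(A)'$ is invertible, then $(TK)_g=TK_g$.
\end{lemma}

\begin{proof}
Left invariance of the order gives $\pi(a)K_g\subset K_{sg}$ and $\pi(a^*)K_{sg}\subset K_g$. Hence both sides of (\ref{cov}) equal $P_{sg}\pi(a)P_g$. The rest is clear.
\end{proof}

For $\omega\in\Omega$, and for a left coset $gC$ of a convex subgroup $C$, put
\begin{equation}
p_\omega=\bigwedge_{g\in\omega}P_g-\bigvee_{g\notin\omega}P_g,\qquad r_{gC}=\bigvee_{k\in gC}P_k-\bigwedge_{k\in gC}P_k.\label{atoms}
\end{equation}
Each of the families $(p_\omega)_{\omega\in\Omega}$ and $(r_{gC})_{gC\in\Gamma/C}$ consists of mutually orthogonal projections commuting with $P$. For $a\in A_s$, (\ref{cov}) gives $\pi(a)p_\omega=p_{s\omega}\pi(a)$ and $\pi(a)r_{gC}=r_{sgC}\pi(a)$.

\begin{lemma}\label{implement}
Let $\alpha$ be a flow and $(\pi,K)$ invariant. There are subspaces $K_\infty\subset K\subset K_{-\infty}$ reducing $\pi$, and a self-adjoint operator $D$ on $\cH_1=K_{-\infty}\ominus K_\infty$, such that on $\cH_1$
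\[
e^{itD}\pi(a)e^{-itD}=\pi(\alpha_t(a)),\qquad1_{(0,\infty)}(D)\leq P\leq1_{[0,\infty)}(D).
\]
\end{lemma}

\begin{proof}
Put $K_\lambda=\bigcap_{\nu<\lambda}[\pi(\widetilde{A}^\alpha([\nu,\infty)))K]$. This family is decreasing and left continuous, $K_\lambda\subset K\subset K_0$ for $\lambda>0$, and
\[
\pi(A^\alpha([\nu,\infty)))K_\lambda\subset K_{\lambda+\nu}\qquad(\lambda,\nu\in\mathbf{R}).
\]
Elements of compact spectrum are dense in $A$, so $K_\infty=\bigcap K_\lambda$ and $K_{-\infty}=[\bigcup K_\lambda]$ reduce $\pi$. Define $D$ by letting $1_{[\lambda,\infty)}(D)$ have range $K_\lambda\ominus K_\infty$. By Arveson's commutation theorem \cite[Section 2]{Ar2}, a unitary group whose spectral subspaces satisfy the displayed inclusions implements $\alpha$.
\end{proof}

\section{Invariant subspaces of $A_+$ and similarities}

We say that $A_+$ is \emph{rigid} if, for every invariant pair $(\pi,K)$ and every invertible $T\in\pi(A)'$, the pairs $(\pi,K)$ and $(\pi,TK)$ annihilate the same elements of $\cJ$. In this section we prove rigidity in three cases. The second half of the first proof is an elementary instance of the Effros--Hahn principle that, for amenable actions, ideals are determined by the isotropy; compare \cite{GR}, \cite{CN}.

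\begin{proposition}\label{amen}
If $A$ is graded and the order is amenable, then $A_+$ is rigid.
\end{proposition}

\begin{proof}
Let $x\in\cJ$ and $x(\pi,TK)=0$. By symmetry it suffices to show that $y=x(\pi,K)x(\pi,K)^*$ is zero. Let $P_g$, $P_g'$ be the projections of Lemma \ref{nest} for $K$ and $TK$. We let all operators act in the universal representation of the C*-algebra $B(\cH)$. There (\ref{cov}) still holds, and $T$ still maps the range of $P_g$ onto that of $P_g'$, because these are algebraic relations. Form $p_\omega$ and $p_\omega'$ by (\ref{atoms}) in this representation.

The operator $T$ maps the two subspaces defining $p_\omega$ onto those defining $p'_\omega$. So $p_\omega'T$ is injective on the range of $p_\omega$. The bounded operator $W=\sum_\omega p_\omega'Tp_\omega$ commutes with $\pi(A)$ and satisfies $WP_e=P_e'W$. Hence $Wx(\pi,K)=x(\pi,TK)W=0$, and therefore $p_\omega y=0$ for all $\omega$.

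The characteristic functions of the sets $\{\omega\mid g\in\omega\}$ form a strictly decreasing chain of non trivial projections which generates $C(\Omega)$ as a unital algebra. Sending them to the $P_g$ defines a unital representation $\mu$ of $C(\Omega)$, with $\pi(a)\mu(f)=\mu(s\cdot f)\pi(a)$ for $a\in A_s$. As $V$ runs over the clopen neighborhoods of $\omega$, $\mu(1_V)$ decreases to $p_\omega$. We claim that
\begin{equation}
\inf_V\Vert y^{1/2}\mu(1_V)\Vert=0.\label{local}
\end{equation}
Otherwise there are states $\psi_V$ with $\psi_V(\mu(1_V))=1$ and $\inf_V\psi_V(y)>0$. A cluster point of this net is given by a vector of the universal representation. This vector lies in the range of $p_\omega$, contradicting $p_\omega y=0$.

Let $\mathcal{D}$ be the closed span of the operators $\mu(f)\pi(a)$ with $f\in C_c(\Omega_0)$ and $a$ homogeneous. It is stable under left and right multiplication by $\pi(A)$ and $P$, and it contains $P^\perp\pi(A)P$. So $y\in\mathcal{D}$. Given $(m_g)$ as in (\ref{mean}) and a finite clopen partition $\mathcal{V}$ of $\Omega$, put
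\[
f_V=\Big(\sum_gm_g1_{gV}\Big)^{1/2},\qquad\Psi(z)=\sum_{V\in\mathcal{V}}\mu(f_V)z\mu(f_V).
\]
Since $\sum_Vf_V^2=1$, the map $\Psi$ is contractive. For $z=\mu(f)\pi(a)$, $a\in A_s$, we have $\Psi(z)=\mu(\sum_Vf_V(s\cdot f_V))z$, and
\[
0\leq1-\sum_Vf_V(s\cdot f_V)\leq\frac12\sum_V|f_V^2-s\cdot f_V^2|\leq\frac12\sum_g|m_{sg}-s\cdot m_g|.
\]
Thus, given $\varepsilon>0$, we can fix $(m_g)$ so that $\Vert\Psi(y)-y\Vert<\varepsilon$ for every $\mathcal{V}$. Let $F=\{g\mid m_g\neq0\}$. By (\ref{local}) and compactness, choose $\mathcal{V}$ with $\Vert y^{1/2}\mu(1_{gV})\Vert^2\leq\varepsilon/|F|$ for $g\in F$, $V\in\mathcal{V}$. Then $\Vert y^{1/2}\mu(1_{FV})\Vert^2\leq\varepsilon$. As $f_V$ is supported in $FV$, we get $\Psi(y)\leq\varepsilon\sum_V\mu(f_V)^2=\varepsilon$. So $\Vert y\Vert\leq2\varepsilon$.
\end{proof}

For the other two cases we use a first order perturbation argument. A \emph{Hankel functional} of a pair $(\pi,K)$ is a functional on $B(\cH)$ of the form
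\[
\rho(T)=\sum_{l=1}^n\langle T\xi_l,\eta_l\rangle,\qquad\xi_l\in K,\ \eta_l\in K^\perp.
\]
It is \emph{hermitian on} a *-algebra $N$ if $\rho(T^*)=\overline{\rho(T)}$ for $T\in N$.

\begin{lemma}\label{deriv}
Suppose that, for every irreducible invariant pair $(\pi,K)$, each Hankel functional which is hermitian on $\pi(A)'$ vanishes on $\pi(A)'$. Then $A_+$ is rigid.
\end{lemma}

\begin{proof}
Let $(\pi,K)$ be any invariant pair. By polar decomposition we need only consider $T=e^R$ with $R=R^*\in\pi(A)'$. For $u\in\mathbf{R}$, the projection onto $e^{uR}K$ is $P(u)=F(F+F^*-1)^{-1}$, where $F=e^{uR}Pe^{-uR}$. So it is a norm-smooth function of $u$. Differentiating $P(u+v)^\perp e^{vR}P(u)=0$ at $v=0$, and using $P(u)^2=P(u)$, we find
\[
\dot P(u)=P(u)^\perp RP(u)+P(u)RP(u)^\perp.
\]
Let $z$ be a noncommutative polynomial in $q$ with coefficients in $\widetilde{A}$. Put $x=z^*z$, $x_u=x(\pi,e^{uR}K)$ and $n(u)=\Vert x_u\Vert$. It suffices to prove that $n$ is constant. Since $n$ is locally Lipschitz, it is enough to show that $n'(u)=0$ whenever the derivative exists.

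Fix such a $u$. Take a pure state of $\cE_u=C^*(1,\pi(A),P(u))$ with value $n(u)$ at $x_u$, and extend it to a state $\psi$ of $B(\cH)$. The function $v\mapsto n(v)-\psi(x_v)$ is non negative and vanishes at $u$, so $n'(u)=\psi(\dot x_u)$. Let $\zeta$ be the cyclic vector of the GNS representation of $\psi$. On $[\cE_u\zeta]$ we obtain an irreducible invariant pair $(\pi_1,K_1)$, with projection $P_1$, such that $x(\pi_1,K_1)\zeta=n(u)\zeta$. The compression $R_1$ of $R$ to this subspace belongs to $\pi_1(A)'$.

Let $\Delta(S)$ be the derivative of the polynomial $x$ with respect to $q$, at $P_1$, in the direction $S$. It has the form $\sum_ly_lSz_l$, where $y_l,z_l$ are words in $\pi_1(\widetilde{A})$ and $P_1$, and $\Delta(S^*)=\Delta(S)^*$. Hence
\[
\rho(S)=\langle\Delta(P_1^\perp SP_1)\zeta,\zeta\rangle
\]
is a Hankel functional, and $\psi(\dot x_u)=2\operatorname{Re}\rho(R_1)$. For $S\in\pi_1(A)'$ the Leibniz rule gives $\Delta(SP_1-P_1S)=Sx(\pi_1,K_1)-x(\pi_1,K_1)S$. Since $\zeta$ is an eigenvector of the self-adjoint operator $x(\pi_1,K_1)$,
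\[
0=\langle\Delta(P_1^\perp SP_1-P_1SP_1^\perp)\zeta,\zeta\rangle=\rho(S)-\overline{\rho(S^*)}.
\]
By hypothesis $\rho(R_1)=0$, so $n'(u)=0$.
\end{proof}

\begin{lemma}\label{liouville}
Let $D$ be self-adjoint with $1_{(0,\infty)}(D)\leq P\leq1_{[0,\infty)}(D)$, and let $p$ be the projection onto $\ker D$. Let $N$ be a von Neumann algebra normalized by all $e^{itD}$. If a Hankel functional $\rho$ is hermitian on $N$, then $\rho(T)=\rho(pTp)$ for $T\in N$.
\end{lemma}

\begin{proof}
We may assume $T=T^*$. The function $f(z)=\sum_l\langle Te^{-izD}\xi_l,e^{-i\overline{z}D}\eta_l\rangle$ is bounded and continuous for $\operatorname{Im}z\leq0$ and analytic in the interior. Its boundary values $\rho(e^{itD}Te^{-itD})$ are real. By reflection and Liouville's theorem, $f$ is constant. So $\rho(T)=\lim_{y\to\infty}f(-iy)=\rho(pTp)$.
\end{proof}

\begin{proposition}\label{flows}
Let $\alpha$ be a flow satisfying (E). Then:\newline
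i) $A_+$ is rigid;\newline
ii) $\varphi(1_{A^{**}})=0$ for every $\varphi\in A^*$ that vanishes on $A_+$.
\end{proposition}

\begin{proof}
Given an invariant pair, take $D$ as in Lemma \ref{implement} and let $p$ be the projection onto $\ker D$. It commutes with $P$. For $\xi\in pK$ and $\eta\in pK^\perp$, the functional $\langle\pi(\cdot)\xi,\eta\rangle$ is $\alpha$-invariant and vanishes on $A_+$. By (E),
\begin{equation}
\pi(\widetilde{A})pK\perp pK^\perp.\label{split}
\end{equation}

i) Let the pair be irreducible and let $\rho$ be a Hankel functional, hermitian on $\pi(A)'$. We may assume $K\neq\{0\},\cH$, and then $\cH_1=\cH$. By Lemma \ref{liouville}, $\rho(T)=\sum_l\langle Tp\xi_l,p\eta_l\rangle$ on $\pi(A)'$. Let $r\in\pi(A)'$ be the projection onto $[\pi(\widetilde{A})pK]$. By (\ref{split}), $rp\xi_l=p\xi_l$ and $rp\eta_l=0$. So
\[
\rho(T)=\rho(r^\perp Tr)=\overline{\rho(rT^*r^\perp)}=0,
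\]
and Lemma \ref{deriv} applies.

ii) Write $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$. Adding to $\pi$ a one dimensional zero representation, we can arrange $\xi\perp\eta$. Then $K=[\mathbf{C}\xi+\pi(A_+)\xi]$ is invariant and orthogonal to $\eta$. Replacing $\xi,\eta$ by their components in $\cH_1$ does not change $\varphi$. The projection $z$ onto $[\pi(A)\cH_1]$ commutes with $D$, so $\varphi(1_{A^{**}})=\langle z\xi,\eta\rangle=\langle zp\xi,p\eta\rangle$. This is zero by (\ref{split}).
\end{proof}

\begin{lemma}\label{diag}
Let $A$ be graded and $(\pi,K)$ invariant. Let $(p_i)$ be one of the families in (\ref{atoms}), and suppose $\sum p_i=1$. Put $\Phi(T)=\sum p_iTp_i$. If a Hankel functional $\rho$ is hermitian on $\pi(A)'$, then $\rho=\rho\circ\Phi$ on $\pi(A)'$.
\end{lemma}

\begin{proof}
The index set is totally ordered. Each $p_i$ has range $K_i^-\ominus K_i^+$, for the two subspaces in (\ref{atoms}), and $K_j^-\subset K_i^+$ for $i<j$. Call $T$ triangular if $p_iTp_j=0$ for $i<j$. For $i>j$, either $P^\perp p_i=0$ or $p_jP=0$. Hence $P^\perp TP=P^\perp\Phi(T)P$ for triangular $T$, and the normal functional $\rho_1=\rho-\rho\circ\Phi$ vanishes on triangular operators. It is hermitian on $\pi(A)'$, because $\Phi$ preserves $\pi(A)'$.

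Let $R=R^*\in\pi(A)'$, and let $(p_i^u)$ be the corresponding family for $e^{uR}K$. Then $V_u=\sum p_i^up_i$ is a contraction in $\pi(A)'$. As $u\to0$, each $p_i^u$ tends to $p_i$ in norm, so $V_u\to1$ strongly. For $i<j$ we have $p_ie^{-uR}p_j^u=0$ and $p_i^ue^{uR}p_j=0$. Thus $e^{-uR}V_u$ and $V_u^*e^{uR}$ are triangular, and
\[
\rho_1(e^{-uR}V_u)=0,\qquad\rho_1(e^{uR}V_u)=\overline{\rho_1(V_u^*e^{uR})}=0.
\]
Subtract, divide by $2u$ and let $u\to0$. This gives $\rho_1(R)=0$.
\end{proof}

\begin{proposition}\label{conrad}
If $A$ is graded and the order is Conradian, then $A_+$ is rigid.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{deriv}. Let $(\pi,K)$ be irreducible and invariant, and let $\rho$ be a Hankel functional, hermitian on $\pi(A)'$. By irreducibility, each family in (\ref{atoms}) has sum $0$ or $1$. If $\sum p_\omega=1$, then $\rho$ vanishes on $\pi(A)'$ by Lemma \ref{diag}, since each $p_\omega$ lies under $P$ or $P^\perp$. So we may assume that
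\begin{equation}
\bigwedge_{g\in\omega}P_g=\bigvee_{g\notin\omega}P_g\qquad(\omega\in\Omega).\label{cont}
\end{equation}

Let $\mathcal{F}$ be the chain of convex subgroups $C$ with $r_C\neq0$. It contains $\Gamma$ by (\ref{cont}). Put $C_0=\bigcap\mathcal{F}$ and $r=r_{C_0}$. An element lying above (below) $C_0$ lies above (below) some $C\in\mathcal{F}$. Therefore
\[
r\leq\bigwedge_{C\in\mathcal{F}}r_C\leq\bigwedge_{g<C_0}P_g-\bigvee_{g>C_0}P_g=r,
\]
the last equality by (\ref{cont}). For $C\in\mathcal{F}$ and $T\in\pi(A)'$, Lemma \ref{diag} gives $\rho(T)=\rho(r_CTr_C)$, because every other $r_{gC}$ lies under $P$ or $P^\perp$. In the limit,
\begin{equation}
\rho(T)=\rho(rTr)\qquad(T\in\pi(A)').\label{corner}
\end{equation}

We may thus assume $r\neq0$, and in particular $C_0\neq\{e\}$. Let $C_1$ be the union of the convex subgroups properly contained in $C_0$. None of these is in $\mathcal{F}$, so $P_k=P$ for $k\in C_1$. Hence $C_1\neq C_0$, and there is a non decreasing homomorphism $\tau:C_0\to\mathbf{R}$ with kernel $C_1$. The projections
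\[
F_\lambda=r\bigwedge\{P_k\mid k\in C_0,\ \tau(k)<\lambda\}
\]
decrease left continuously from $r$ to $0$. So $F_\lambda=1_{[\lambda,\infty)}(D)$ for a self-adjoint $D$ on $r\cH$. Applying (\ref{cont}) at the two ends of $C_1$, we get $F_0=rP=\bigvee_{\lambda>0}F_\lambda$. In particular $\ker D=\{0\}$.

For $s\in C_0$ and $a\in A_s$, (\ref{cov}) gives $e^{itD}\pi(a)e^{-itD}=e^{it\tau(s)}\pi(a)$ on $r\cH$. For $s\notin C_0$ we have $r\pi(A_s)r=0$. Hence the commutant $N$ of $r\pi(A)r$ in $B(r\cH)$ is normalized by $e^{itD}$, and it contains $r\pi(A)'r$. By \cite[Theorem 1.3.1]{Ar1}, an operator on $r\cH$ commuting with $r\pi(A)r$ extends to an operator on $[\pi(\widetilde{A})r\cH]$ commuting with $\pi(A)$. So $N=r\pi(A)'r$, and $\rho$ is hermitian on $N$ by (\ref{corner}). Lemma \ref{liouville}, applied on $r\cH$, shows that $\rho$ vanishes on $N$. By (\ref{corner}) it vanishes on $\pi(A)'$.
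\end{proof}

\section{The subalgebras between $A_+$ and $A$}

Throughout this section we are in one of the cases of Propositions \ref{amen}, \ref{flows} and \ref{conrad}, so that $A_+$ is rigid.

\begin{remark}\label{unit}
Every $\varphi\in A^*$ vanishing on $A_+$ can be written as $\langle\pi(\cdot)\xi,\eta\rangle$ with $\xi\perp\eta$ and $\Vert\xi\Vert\Vert\eta\Vert=\Vert\varphi\Vert$.
\end{remark}

\begin{proof}
The polar decomposition of $\varphi$ provides a nondegenerate $\pi$ and vectors with the required norms. Then $\langle\xi,\eta\rangle=\varphi(1_{A^{**}})$. This is zero for flows by Proposition \ref{flows}, and for gradings because $A_e$ contains an approximate identity of $A$.
\end{proof}

Fix an ideal $\mathcal{N}$ of $\cJ$ containing $\fh_a$ for all $a\in A_+$. Call a pair $(\pi,K)$, or just $K$, \emph{admissible} if it annihilates $\mathcal{N}$. Admissible pairs are invariant. Subspaces reducing $\pi$ are admissible. A direct sum of pairs is admissible if and only if the summands are. Admissibility is preserved by strong limits of the projections $P$, since multiplication is strongly continuous on bounded sets.

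\begin{lemma}\label{ops}
i) If $(\pi,K)$ is admissible and $T:\cH\to\cH'$ is a bounded operator intertwining $\pi$ and $\pi'$, then $K\cap\ker T$ and $[TK]$ are admissible.\newline
ii) In a given representation, intersections and closed spans of arbitrary families of admissible subspaces are admissible.
\end{lemma}

\begin{proof}
i) The subspace $G_n=\{(\xi,nT\xi)\mid\xi\in K\}$ is the image of $K\oplus\{0\}$ under $\left(\begin{smallmatrix}1&0\\nT&1\end{smallmatrix}\right)$, so it is admissible by rigidity. With $S=T|_K$, the projection of $K\oplus\cH'$ onto $G_n$ is
\[
\begin{pmatrix}(1+n^2S^*S)^{-1}&nS^*(1+n^2SS^*)^{-1}\\nS(1+n^2S^*S)^{-1}&1-(1+n^2SS^*)^{-1}\end{pmatrix}.
\]
By the spectral theorem it converges strongly, as $n\to\infty$, to the projection onto $(K\cap\ker T)\oplus[TK]$.

ii) For two subspaces apply i) to $K_1\oplus K_2$ and $(\xi_1,\xi_2)\mapsto\xi_1-\xi_2$. This gives $[K_1+K_2]$ and, after projecting the kernel to the first coordinate, $K_1\cap K_2$. The general case follows by monotone limits.
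\end{proof}

Let $\theta:A\to\cU/\mathcal{N}$ be the contraction $\theta(a)=\fh_a+\mathcal{N}$. Its kernel $B_{\mathcal{N}}$ contains $A_+$ and is a subalgebra, by the identity (\ref{product}) in $\cU$.

\begin{proposition}\label{key}
i) $\dist(a,B_{\mathcal{N}})=\Vert\theta(a)\Vert$ for all $a\in A$.\newline
ii) The ideal $\mathcal{N}$ is generated by $\{\fh_b\mid b\in B_{\mathcal{N}}\}$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset A^*$ be the range of the Banach space adjoint $\theta^*$. We first prove:

\medskip

$(*)$ If $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$ belongs to $\Lambda$ and $\xi\perp\eta$, then there is an admissible subspace $K_{\xi,\eta}$ containing $\xi$ and orthogonal to $\eta$.

\medskip

Every bounded functional on $\cU/\mathcal{N}$ is a coefficient of a unital representation. So $\varphi=\langle\pi_1(\cdot)\xi_1,\eta_1\rangle$, where $(\pi_1,K_1)$ is admissible, $\xi_1\in K_1$ and $\eta_1\perp K_1$. The subspace
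\[
G=[\{(\pi_1(a)\xi_1,\pi(a)\xi)\mid a\in\widetilde{A}\}]
\]
reduces $\pi_1\oplus\pi$, and $\langle\zeta_1,\eta_1\rangle=\langle\zeta,\eta\rangle$ for all $(\zeta_1,\zeta)\in G$. Let $K_{\xi,\eta}$ be the closure of the projection of $G\cap(K_1\oplus\cH)$ to the second coordinate. It contains $\xi$, it is orthogonal to $\eta$, and it is admissible by Lemma \ref{ops}. This proves $(*)$.

i) Represent $\varphi\in\Lambda$ as in Remark \ref{unit}. The functional $\psi(x+\mathcal{N})=\langle x(\pi,K_{\xi,\eta})\xi,\eta\rangle$ satisfies $\theta^*\psi=\varphi$ and $\Vert\psi\Vert\leq\Vert\varphi\Vert$. Hence $\theta^*$ has norm-closed range. By the closed range theorem, $\Lambda$ is the whole annihilator of $B_{\mathcal{N}}$. Consequently
\[
\dist(a,B_{\mathcal{N}})=\sup\{|\varphi(a)|\mid\varphi\in\Lambda,\ \Vert\varphi\Vert\leq1\}\leq\Vert\theta(a)\Vert.
\]
The opposite inequality is obvious.

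ii) It suffices to show that a pair $(\pi,K)$ with $\pi(B_{\mathcal{N}})K\subset K$ is admissible. For $\xi\in K$ and $\eta\in K^\perp$, the functional $\langle\pi(\cdot)\xi,\eta\rangle$ vanishes on $B_{\mathcal{N}}$, so it lies in $\Lambda$. By $(*)$,
\[
K=\bigvee_{\xi\in K}\ \bigcap_{\eta\in K^\perp}K_{\xi,\eta},
\]
which is admissible by Lemma \ref{ops}.
\end{proof}

This leads to our first main result.

\begin{theorem}\label{lattice}
Let $A$ be a C*-algebra with either a grading by a group whose left order is amenable or Conradian, or a flow satisfying (E). Then:\newline
i) The map $\cI\mapsto B(\cI)$ is an isomorphism from the lattice of ideals of $\cK$ onto the lattice of norm-closed subalgebras of $A$ containing $A_+$. Its inverse takes $B$ to the ideal generated by $\{H_b\mid b\in B\}$.\newline
ii) For every ideal $\cI$ of $\cK$ and every $a\in A$,
\[
\dist(a,B(\cI))=\Vert H_a+\cI\Vert.
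\]
In particular, the lattice of subalgebras containing $A_+$ is distributive, and $A_+$ is maximal if and only if $\cK$ is simple.
\end{theorem}

\begin{proof}
Let $\mathcal{N}_0$ be the kernel of $\cJ\to\cK$. Then $B_{\mathcal{N}_0}=A_+$, so by Proposition \ref{key}, $\mathcal{N}_0$ is generated by the $\fh_a$, $a\in A_+$. The ideals $\mathcal{N}$ considered above are therefore exactly the preimages of the ideals $\cI$ of $\cK$. We have $B_{\mathcal{N}}=B(\cI)$ and $\cJ/\mathcal{N}\cong\cK/\cI$. Proposition \ref{key} now gives ii), and shows that $\cI$ is generated by the $H_b$, $b\in B(\cI)$.

It remains to prove surjectivity. Let $B\supset A_+$ be a subalgebra, and let $\mathcal{N}$ be generated by the $\fh_b$, $b\in B$. Clearly $B\subset B_{\mathcal{N}}$. If $a\notin B$, choose $\varphi$ vanishing on $B$ with $\varphi(a)\neq0$, and represent it as in Remark \ref{unit}. Then $K=[\mathbf{C}\xi+\pi(B)\xi]$ is admissible and $\langle\fh_a(\pi,K)\xi,\eta\rangle=\varphi(a)\neq0$. So $a\notin B_{\mathcal{N}}$.
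\end{proof}

For periodic flows the answer can be given in terms of the fixed point algebra $A_0$. If $I$ is an ideal of $A_0$, let $\Vert x\Vert_I$ denote the norm of $x\in\cE$ in the representation induced from a nondegenerate representation of $A_0$ with kernel $I$. This is the norm of $x$ on the module $\ell^2(A)/\ell^2(A)I$.

\begin{corollary}\label{periodic}
Let $(A,\mathbf{T},\alpha)$ be a C*-dynamical system. The subalgebras containing $A^\alpha([0,\infty))$ are exactly the algebras $B_I=\{a\mid\Vert H_a\Vert_I=0\}$, where $I$ is an ideal of $A_0$, and $\dist(a,B_I)=\Vert H_a\Vert_I$. If $A_0$ and $A_1$ generate $A$ as a C*-algebra, then $I\mapsto B_I$ is a lattice isomorphism from the ideals of $[A_1A_{-1}]$ onto these subalgebras.
\end{corollary}

\begin{proof}
For the first statement we must show that every ideal $\cI$ of $\cK$ is the kernel in $\cK$ of an induced representation. A faithful unital representation of $\cE/\cI$ gives an invariant pair $(\pi,K)$. With the notation of Lemma \ref{nest}, put $L_n=K_n\ominus K_{n+1}$. For $n\neq0$ we have $K_n=[\pi(A_n)L_0+K_{n+1}]$, so $L_n=[\pi(A_n)L_0]$ by (\ref{cov}). Thus $[\pi(A)L_0]$ reduces the pair, which is induced there from the representation of $A_0$ on $[\pi(A_0)L_0]$. The orthogonal complement is the sum of $\bigcap K_n$, $(\bigcup K_n)^\perp$ and a subspace of $L_0$ annihilated by $\pi(A)$. On each of these $\cK$ acts as zero.

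For $a,b\in A_{-1}$ we have $H_a^*H_b=a^*b\chi_{\{0\}}$, so $J_1\chi_{\{0\}}\subset\cK$. This subalgebra is hereditary, since the compression of an element of $\cE$ to the summand $A_0$ is a multiplier of $A_0$. Modulo the ideal it generates, $Q$ commutes with $A_0$ and $A_{\pm1}$. So it is full in $\cK$ if these generate $A$. Then the ideals of $\cK$ correspond, by intersection, to those of $J_1\chi_{\{0\}}$. For $I\subset J_1$, the kernel of $\Vert\cdot\Vert_I$ corresponds to $I\chi_{\{0\}}$.
\end{proof}

Flows with several fixed points are known to have complicated Toeplitz algebras \cite{MX}. They also show that (E) cannot be dropped.

\begin{example}\label{three}
Let $A=C([0,2])$, with a flow on $[0,2]$ whose fixed points are exactly $0,1,2$. The lattice of subalgebras containing $A_+$ is not distributive, so it is not the lattice of ideals of any C*-algebra.
\end{example}

\begin{proof}
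By Lindel\"{o}f's theorem, if a continuous function in $H^\infty(\mathbf{R})$ has limits at $\pm\infty$, these are equal. So $A_+$ lies in each of the three algebras $\{f\mid f(i)=f(j)\}$, $i<j$ in $\{0,1,2\}$. Any two of them generate $A$, and any two have the same intersection.
\end{proof}

\section{Arbitrary left-ordered groups: The maximality of $A_+$}

Now let $A$ be graded by any left-ordered group $\Gamma$. This section does not depend on Sections 3 and 4. Consider the following property of the spectral subspaces.

\medskip

(S) For every $g>e$, every non zero ideal $I$ of $J_g$ and every initial segment $\omega$ containing $e$,
\[
J_h\subset\Big[\sum_{k\in\omega,\ kg\notin\omega}A_kIA_k^*\Big]\qquad\text{for all }h\notin\omega.
\]

For $\Gamma=\mathbf{Z}$, take for $g$ the least positive degree $n_0$ that occurs, and let $\omega=\{k\leq0\}$. The right hand side is then $I$. So (S) forces $J_{n_0}$ to be simple and to contain all $J_h$, $h>0$, which is the condition of \cite{PZ}.

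The proof in \cite{PZ} starts from the fact that every subalgebra containing $A_+$ is graded. This fails already for $C(\mathbf{T}^2)$ with the lexicographic order: consider the functions which are analytic in the dominant variable for one fixed value of the other. The next lemma is a substitute. It adapts the device in Cohen's proof of Wermer's theorem \cite{Co}.

\begin{lemma}\label{cohen}
If $B$ is a subalgebra properly containing $A_+$, then $B\cap A_g^*\neq\{0\}$ for some $g>e$.
\end{lemma}

\begin{proof}
Choose $b\in B$ and $s>e$ such that $c=E_{s^{-1}}(b)$ has norm one. Put $d=c^*c=E_e(c^*b)$. There are a finite set $F\subset\{k>e\}$ containing $s$, and $u,v\in\sum_{k\in F}A_k$, with $\Vert c^*b-d-u-v^*\Vert<1/4$. Then
\[
y=c^*b-u-v\in\sum_{k\in F}A_k\widetilde{B},\qquad\operatorname{Re}y\geq d-\tfrac14.
\]
The element $w=y+(\frac12-d)_+$ of $\widetilde{B}$ has real part at least $1/4$. So $\Vert1-\delta w\Vert<1$ for small $\delta>0$, and $w$ is invertible in $\widetilde{B}$. Put $d_1=(d-\frac12)_+\neq0$. Then
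\[
d_1=d_1ww^{-1}=d_1yw^{-1}\in\sum_{k\in F}d_1A_k\widetilde{B}.
\]
Let $g$ be the least $k\in F$ with $d_1A_k\neq\{0\}$. For $k\geq g$ we have $A_g^*d_1A_k\subset A_{g^{-1}k}\subset B$. Hence $\{0\}\neq A_g^*d_1\subset B$.
\end{proof}

The corresponding statement for ideals is proved by a compression argument, of the kind used in uniqueness theorems for Toeplitz algebras \cite{Do}, \cite{Mu}.

\begin{lemma}\label{hankel}
Every non zero ideal $\cI$ of $\cK$ contains a non zero operator $H_a$.
\end{lemma}

\begin{proof}
The algebra $\cK$ is the closed span of the words $w=Q_na_n\cdots Q_1a_1Q_0$, where the $a_j$ are homogeneous and the $Q_j\in\{Q,Q^\perp\}$ are not all equal. Let $s_j$ be the degree of $a_j\cdots a_1$, with $s_0=e$. Then
\[
w=a_n\cdots a_1\chi_Y,\qquad Y=\{k\mid\text{for each }j,\ k\geq s_j^{-1}\Leftrightarrow Q_j=Q\}.
\]
Let $\kappa(x)$ be the compression of $x$ to the summand $A_e$. We have $\kappa(w)=a_n\cdots a_1$ if $s_n=e$ and $e\in Y$, and $\kappa(w)=0$ otherwise. In the first case, any $j$ with $Q_j=Q^\perp$ satisfies $s_j^{-1}>e$ and $\kappa(w)\in J_{s_j^{-1}}$.

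For homogeneous $v$, $\kappa(v^*xv)$ is the module inner product of $v$ and $xv$. So $\cI$ contains a positive $x$ with $\Vert\kappa(x)\Vert=1$. Choose a self-adjoint finite sum of words $x'$ with $\Vert x-x'\Vert<1/4$. Let $F$ consist of the elements $>e$ among the $s_j^{\pm1}$ occurring in these words. Put $d=\kappa(x')$ and $d_1=(d-\frac12)_+$. Then $0\neq d_1\in\sum_{k\in F}J_k$, so there is a least $g\in F$ with $d_1A_g\neq\{0\}$. Choose $v\in A_g$ such that $c=d_1vv^*d_1\in J_g$ has norm one. Then
\[
cdc\geq\tfrac12c^2,\qquad cA_k=\{0\}\quad(k\in F,\ k<g).
\]

For $a\in A_g^*$ we have $H_a=a\chi_{[e,g)}$. Hence $\iota(b)=b\chi_{[e,g)}$ defines a *-homomorphism $J_g\to\cK$. We claim that each word $w$ of $x'$ satisfies
\[
\iota(c)w\iota(c)=\iota(c\kappa(w)c).
\]
If $e<s_j^{-1}<g$ for some $j$, then $a_j\cdots a_1c=0$. If $e<s_n<g$, then $ca_n\cdots a_1=0$. In these cases both sides vanish. In the remaining case, $[e,g)$ is either contained in $Y$ or disjoint from it, which proves the claim when $s_n=e$. When $s_n\neq e$, one of $s_n^{\pm1}$ is $\geq g$. Then $s_n[e,g)$ is disjoint from $[e,g)$, and again both sides vanish.

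It follows that $\dist(\iota(cdc),\cI)<1/4$, although $\Vert cdc\Vert\geq1/2$. So the *-homomorphism $J_g\to\cK/\cI$ is not isometric, and $\iota(b)\in\cI$ for some $b\neq0$. Choose $a\in A_g^*$ with $ab\neq0$. Then $0\neq H_{ab}=H_a\iota(b)\in\cI$.
\end{proof}

Our second main result follows.

\begin{theorem}\label{max}
Let $A$ be a C*-algebra graded by a left-ordered group, with $A\neq A_e$. The following are equivalent:\newline
i) Condition (S) holds;\newline
ii) $A_+$ is a maximal norm-closed subalgebra of $A$;\newline
iii) $\cK$ is a simple C*-algebra.
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii) Suppose that $A_+\subsetneq B\subsetneq A$. For $k\in\Gamma$ put $M_k=B\cap A_k^*$ and $I_k=[M_k^*M_k]$, an ideal of $A_e$ contained in $J_k$. If $k\leq l$, then $A_k^*I_l\subset[A_{k^{-1}l}M_l]\subset M_k$. In particular $A_k^*I_k\subset M_k$, so $M_gA_k^*I_k\subset M_{kg}$ for all $g,k$. Multiplying these inclusions on the left by their adjoints, we obtain
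\begin{equation}
I_l\cap J_k\subset I_k\quad(k\leq l),\qquad I_k\cap[A_kI_gA_k^*]\subset I_{kg}.\label{rules}
\end{equation}
By Lemma \ref{cohen}, $I_g\neq\{0\}$ for some $g>e$. Since $B\neq A$, there is $h$ with $M_h\neq A_h^*$, and then $I_h\neq J_h$. Choose a primitive ideal $\fp$ of $A_e$ containing $I_h$ but not $J_h$, and let
\[
\omega=\{k\mid k\leq l\text{ for some }l\text{ with }I_l\not\subset\fp\}.
\]
This initial segment contains $e$. As $\fp$ is prime, (\ref{rules}) shows that $k\in\omega$ and $J_k\not\subset\fp$ imply $I_k\not\subset\fp$. In particular $h\notin\omega$. Suppose $k\in\omega$ and $A_kI_gA_k^*\not\subset\fp$. Then $J_k\not\subset\fp$, so $I_k\not\subset\fp$, and (\ref{rules}) gives $I_{kg}\not\subset\fp$. Thus $kg\in\omega$. For $I=I_g$, the sum in (S) is therefore contained in $\fp$, while $J_h$ is not. This contradicts (S).

ii) $\Rightarrow$ iii) If $\cI\neq\{0\}$ is an ideal of $\cK$, then $B(\cI)\neq A_+$ by Lemma \ref{hankel}. So $B(\cI)=A$, that is, $\cI=\cK$.

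iii) $\Rightarrow$ i) Suppose that (S) fails for $g,I,\omega,h$. Choose an irreducible representation $\sigma$ of $A_e$ which annihilates the sum in (S) but not $J_h$. Let $\pi$ be the induced representation. It acts on $\bigoplus_kL_k$, where $L_k=[\pi(A_k)L_e]$ and $L_e$ is the space of $\sigma$. Put
\[
K=\bigoplus_{k\in\omega}L_{k^{-1}}.
\]

We first show that $(\pi,K)$ defines a representation of $\cE$. Let $l\in\omega$ and $L_{l^{-1}}\neq\{0\}$, that is, $\sigma(J_l)\neq\{0\}$. By irreducibility $[\pi(A_l)L_{l^{-1}}]=L_e$, and hence $[\pi(A_k)L_{l^{-1}}]=L_{kl^{-1}}$ for every $k$. So $a\otimes\zeta\mapsto\pi(a)\zeta$ identifies the representation induced from $L_{l^{-1}}$ with $\pi$. It carries the range of $Q$ onto
\[
\bigoplus_{k\geq e}L_{kl^{-1}}=\bigoplus_{k\leq l}L_{k^{-1}}.
\]
The corresponding pair therefore annihilates the kernel of $\cU\to\cE$. As $l$ runs over the indicated set, which contains $e$, these subspaces increase to $K$. So $(\pi,K)$ annihilates that kernel too.

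Choose $0\neq a\in A_g^*I$. The operator $\pi(a)$ maps $L_{k^{-1}}$ into $L_{(kg)^{-1}}$. If $k\in\omega$ and $kg\notin\omega$, it vanishes on $L_{k^{-1}}$, because $\sigma(A_kIA_k^*)=\{0\}$. So $\pi(a)K\subset K$, and our representation annihilates $H_a\neq0$. It does not annihilate $\cK$, since $L_e\subset K$ while $[\pi(A_h^*)L_e]=L_{h^{-1}}$ is non zero and orthogonal to $K$. Hence $\cK$ is not simple.
\end{proof}

\begin{corollary}\label{simple}
Suppose that $A_e$ is simple and $A_g\neq\{0\}$ for all $g$, as in the reduced crossed product of a simple C*-algebra by $\Gamma\neq\{e\}$.\newline
i) $A_+$ is maximal if and only if $\omega g\not\subset\omega$ for every $g>e$ and every initial segment $\omega\neq\Gamma$ containing $e$.\newline
ii) Let $\Gamma$ act on $\mathbf{R}$ by increasing homeomorphisms, with all orbits dense, and let $x_0$ have trivial stabilizer. For the order $g<k\Leftrightarrow gx_0<kx_0$, the algebra $A_+$ is maximal.
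\end{corollary}

\begin{proof}
Each ideal $[A_kIA_k^*]$ in (S) equals $A_e$, which gives i). For ii), let $x=\sup\omega x_0<\infty$, and choose $k$ with $x_0<k^{-1}x<gx_0$. Then $kx_0<x<kgx_0$, so $k\in\omega$ and $kg\notin\omega$.
\end{proof}

For groups of translations this gives the maximality theorems of \cite{HS} and \cite{PR}. Other groups give maximal algebras of a different kind.

\begin{example}\label{affine}
Let $\Gamma$ be the group of maps $x\mapsto ax+b$ with $a,b\in\mathbf{Q}$, $a>0$, ordered by evaluation at an irrational number $x_0$. In $A=C_r^*(\Gamma)$ the subalgebra $A_+$ is maximal, but $A_+\neq A^\alpha([0,\infty))$ for every flow $\alpha$ on $A$.
\end{example}

\begin{proof}
Maximality follows from Corollary \ref{simple}. Since $\Gamma$ is amenable, $A_+$ is the closed span of $\{g\geq e\}$, and the natural unitary action on $L^2(\mathbf{R})$ defines a representation $\pi$ of $A$. The normalized characteristic functions of $[x_0,x_0+1/n]$ give states converging to the canonical trace, so $\pi$ is faithful. The subspace $K=L^2(x_0,\infty)$ is invariant under $\pi(A_+)$.

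An operator in $\pi(A)'$ commutes with all translations and positive dilations. So $\pi(A)'$ is spanned by the projections onto $H^2$ and $\overline{H^2}$. A non zero function in either space cannot vanish on a half line. Therefore neither $K$ nor $K^\perp$ contains a non zero subspace invariant under $\pi(A)'$.

Suppose $A_+=A^\alpha([0,\infty))$, and apply Lemma \ref{implement}. As $\pi(A)'$ is abelian, subspaces reducing $\pi$ are invariant under it, so $\cH_1=L^2(\mathbf{R})$. The group $e^{itD}$ normalizes the two dimensional algebra $\pi(A)'$, and by continuity commutes with it. The spectral subspaces of $D$ for $(0,\infty)$ and $(-\infty,0)$ lie in $K$ and $K^\perp$ respectively, so both are zero. Thus $D=0$ and $\alpha$ is trivial, contradicting $A_+\neq A$.
\end{proof}

\end{document}
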